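\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,bm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\L{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The $d$-invariant, one component at a time]{The $d$-invariants of surgeries on L--space links,\\ one component at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorsky, Liu and Moore computed the $d$-invariants of integral surgeries on two-component L--space links of linking number zero by analyzing the Manolescu-Ozsv\'ath link surgery complex. We give a short proof of their formula that does not use this complex. We perform the two surgeries one after the other, and use the mod $2$ grading to show that the reduced Floer homology of the intermediate manifolds has no effect on the answer. For positive surgeries, the proof requires only that both components be L--space knots.
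\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The $d$-invariant of Ozsv\'ath and Szab\'o \cite{OS03} assigns a rational number to a rational homology sphere $Y$ with a $\spinc$-structure $\mft$, namely the top degree of the free part of the $\F[U]$-module $HF^-(Y,\mft)$. When these modules are free for all $\mft$, the manifold $Y$ is called an \emph{L--space}. An \emph{L--space link} is a link in $S^3$ whose integral surgeries are L--spaces as soon as all coefficients are large enough.

For a knot in $S^3$, Ni and Wu \cite[Proposition 1.6]{NW} showed that the $d$-invariants of large surgeries determine those of all positive surgeries. Gorsky, Liu and Moore \cite{GLM} found the analogue for two-component L--space links with linking number zero. Their formula involves the $h$-function of the link, which records the $d$-invariants of large surgeries (see subsection \ref{subsec:h}). Other linking numbers, which we do not consider, are treated in a recent preprint of Li \cite{Li}.

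Write $\phi(p,i)=d(L(p,1),i)$. For $p>0$, let $s_+(p,i)$ be the least nonnegative integer congruent to $i$ modulo $p$, and let $s_-(p,i)$ be the greatest nonpositive one.

\begin{theorem}[{\cite[Theorem 1.1]{GLM}}]
\label{thm:main}
Let $\L=L_1\cup L_2$ be an oriented L--space link with linking number zero, let $\p=(p_1,p_2)$ be a pair of nonzero integers, and let $(i_1,i_2)\in\Z_{p_1}\times\Z_{p_2}$.

(a) For $p_1,p_2<0$,
\[
d(S^3_\p(\L),(i_1,i_2))=\phi(p_1,i_1)+\phi(p_2,i_2).
\]
(b) For $p_1,p_2>0$,
\[
d(S^3_\p(\L),(i_1,i_2))=\phi(p_1,i_1)+\phi(p_2,i_2)-2\max h\big(s^{(1)}_\pm,s^{(2)}_\pm\big),
\]
where $s^{(k)}_\pm=s_\pm(p_k,i_k)$ and the maximum is over all four choices of signs.

(c) For $p_1>0>p_2$,
\[
d(S^3_\p(\L),(i_1,i_2))=d(S^3_{p_1}(L_1),i_1)+\phi(p_2,i_2).
\]
\end{theorem}

The proof in \cite{GLM} starts from the link surgery formula of Manolescu and Ozsv\'ath \cite{MO}. It truncates the surgery complex in two directions, in a way that depends on the signs of $p_1$ and $p_2$, and passes to Y.~Liu's perturbed complex \cite{Liu} to remove the higher differentials. The $d$-invariant is then the solution of an extremal problem on a two-dimensional cell complex.

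In this article we prove Theorem \ref{thm:main} without any of these steps. Because the linking number vanishes, each component is a null-homologous knot in any surgery on the other, so we can use the mapping cone formula for \emph{knots} twice. From link Floer theory we need only the large surgery theorem, which identifies the $h$-function. No result of \cite{GLM} is used.

The obstacle to this approach is that the manifold $S^3_{p_1}(L_1)$ need not be an L--space, and the Ni-Wu formula fails in general ambient manifolds \cite{HLL,LL}. We overcome it by parity. The Ni-Wu formula for positive surgery can only be spoiled by \emph{even} torsion in the Floer homology of the ambient manifold, and positive surgery on an L--space knot has no such torsion (Lemma \ref{lem:pos}). The $d$-invariant of a negative surgery can only differ from its value for the unknot because of \emph{odd} torsion in the large surgeries, and negative surgery on an L--space knot has no such torsion (Lemma \ref{lem:neg}). These facts give (b) and (a), respectively. For (c), the two orders of surgery give opposite inequalities.

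The closest precedent for the method is the work of Gainullin \cite[Section 3]{Gai18}, who adapted the argument of Ni and Wu to positive surgeries on knots in integer homology spheres, with an error term depending on only one parity of the reduced homology. Lemma \ref{lem:pos}(1) is a version of his result for rational homology spheres, and we prove it in full. The parity of the Floer homology of surgeries on L--space knots in $S^3$ is also well known; see for example \cite{Gai17}. Related inequalities between small and large surgeries on links appear in \cite{GLLM}.

The proof gives a slightly stronger form of (b).

\begin{proposition}
\label{prop:components}
The formula in Theorem \ref{thm:main}(b) holds for every two-component link of linking number zero whose components are L--space knots.
\end{proposition}

\medskip
{\bf Organization of the paper.} Section \ref{sec:background} fixes notation. In section \ref{sec:surgery} we recall the surgery formulas for knots and prove the two parity lemmas. In section \ref{sec:d} we deduce Theorem \ref{thm:main} and Proposition \ref{prop:components}.

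\medskip
{\bf Conventions.} Floer homology has coefficients in $\F=\Z/2\Z$, the variable $U$ has degree $-2$, and the generator of $HF^-(S^3)$ has degree $0$. The module $M[\sigma]$ is $M$ with all degrees raised by $\sigma$. Knots and links are oriented, and $L(p,1)$ is oriented as $p$-surgery on the unknot.

\section{Background}
\label{sec:background}

\subsection{$d$-invariants and parity}
\label{subsec:parity}

Let $M$ be a finitely generated $\F[U]$-module of rank one, graded by a coset of $\Z$ in $\mathbb{Q}$. We write $d(M)$ for the largest degree of a homogeneous non-torsion element, so that $d(Y,\mft)=d(HF^-(Y,\mft))$. A homogeneous element $x$ is \emph{even} or \emph{odd} according to the parity of $\deg x-d(M)$. The quotient $M/\mathrm{Tors}\cong\F[U]$ has exactly one nonzero element in each of the degrees $d(M),d(M)-2,\dots$, and none in other degrees. Hence every odd element is torsion, and the sum of two non-torsion elements of the same degree is an even torsion element.

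\begin{definition}
A rational homology sphere $Y$ \emph{has no even torsion} if, for every $\mft$, zero is the only even torsion element of $HF^-(Y,\mft)$. Having \emph{no odd torsion} is defined in the same way.
\end{definition}

An L--space has both properties.

\subsection{$\spinc$-structures}
\label{subsec:spinc}

Let $K$ be a null-homologous knot in a rational homology sphere $Y$, let $\mft\in\spinc(Y)$, and let $p\neq0$. The trace of $p$-surgery contains a capped-off Seifert surface $\widehat F$. For each $s\in\Z$ the trace carries a unique extension of $\mft$ with $\langle c_1,[\widehat F]\rangle=2s-p$. We denote its restriction to $Y_p(K)$ by $(\mft,s)$. This depends only on $\mft$ and on $s$ modulo $p$, and every $\spinc$-structure on $Y_p(K)$ has this form.

Similarly, for a link $\L=L_1\cup L_2$ with linking number zero, $(i_1,i_2)$ is the restriction to $S^3_\p(\L)$ of the $\spinc$-structure on the trace with $\langle c_1,[\widehat F_k]\rangle=2i_k-p_k$ for $k=1,2$. Each component has a Seifert surface disjoint from the other component. It therefore remains null-homologous, with the same Seifert framing, after surgery on the other, and labelling the two surgeries successively in either order gives the same $\spinc$-structure $(i_1,i_2)$.

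All grading shifts will be expressed through the function
\begin{equation}
\label{eq:sigma}
\sigma_p(s)=\frac{(2s-p)^2-|p|}{4p},\qquad\text{which satisfies}\qquad \sigma_p(s+p)=\sigma_p(s)+2s.
\end{equation}
The $d$-invariants of $L(p,1)$ are \cite{OS03}, \cite[Section 2.4]{OS08}
\begin{equation}
\label{eq:lens}
\phi(p,i)=\min_{s\equiv i\ (p)}\sigma_p(s)\quad\text{if }p>0,\qquad
\phi(p,i)=\max_{s\equiv i\ (p)}\sigma_p(s)\quad\text{if }p<0.
\end{equation}
For $p>0$ and $|s|\le p$ this gives $\phi(p,s)=\sigma_p(|s|)$, and hence
\begin{equation}
\label{eq:difference}
\sigma_p(s)-\phi(p,s)=|s|-s.
\end{equation}

\subsection{The $h$-function}
\label{subsec:h}

A two-component link $\L$ with linking number zero filters $CF^-(S^3)$ by subcomplexes $\mathfrak{A}^-(\L,\bm s)$, where $\bm s=(s_1,s_2)\in\Z^2$. The functions $H$ and $h$ are defined by
\[
-2H(\bm s)=d\big(H_*(\mathfrak{A}^-(\L,\bm s))\big),\qquad
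h(\bm s)=H(\bm s)-\frac{|s_1|-s_1}{2}-\frac{|s_2|-s_2}{2},
\]
so that $h$ vanishes for the unlink. The large surgery theorem for links \cite[Theorem 12.1]{MO}, \cite[Theorem 4.10]{BG} states that, for fixed $\bm s$ and all sufficiently large $N_1$ and $N_2$,
\[
d(S^3_{N_1,N_2}(\L),\bm s)=\sigma_{N_1}(s_1)+\sigma_{N_2}(s_2)-2H(\bm s).
\]
By \eqref{eq:difference}, this is equivalent to
\begin{equation}
\label{eq:h}
d(S^3_{N_1,N_2}(\L),\bm s)-\phi(N_1,s_1)-\phi(N_2,s_2)=-2h(\bm s).
\end{equation}
We will use no other property of $h$.

\section{Surgery formula and parity}
\label{sec:surgery}

Throughout this section, $K$ is a null-homologous knot in a rational homology sphere $Y$, and $\mft\in\spinc(Y)$.

\subsection{Surgery for null-homologous knots}
\label{subsec:cone}

The knot $K$ filters $CF^-(Y,\mft)$ by the subcomplexes $C_s$ of Alexander filtration at most $s\in\Z$. They satisfy $UC_{s+1}\subset C_s\subset C_{s+1}$, and $C_s=CF^-(Y,\mft)$ for $s\gg0$. Put
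\[
A_s=H_*(C_s),\qquad B=HF^-(Y,\mft).
\]
The inclusions become equalities once $U$ is inverted. Thus each $A_s$ has rank one, $d(A_s)\equiv d(B)\pmod 2$, and
\begin{equation}
\label{eq:growth}
d(A_s)\le d(A_{s+1})\le d(A_s)+2.
\end{equation}
The large surgery theorem for knots \cite[Theorem 4.4]{OS04}, \cite{Ras} states that, for fixed $s$ and all sufficiently large $N$,
\begin{equation}
\label{eq:large}
HF^-(Y_N(K),(\mft,s))\cong A_s[\sigma_N(s)].
\end{equation}

\begin{remark}
\label{rem:Lspace}
We call $K$ an \emph{L--space knot in $Y$} if $Y_N(K)$ is an L--space for all $N\gg0$. In this case every $A_s$ is free by \eqref{eq:large}. So is $B$, which equals $A_s$ for large $s$. In particular, $Y$ is an L--space.
\end{remark}

There are two standard maps $v,w\colon A_s\to B$, the vertical and horizontal maps of \cite{OS08}. They have degrees $0$ and $-2s$, respectively, and both become isomorphisms once $U$ is inverted. Fix integers $p\ne0$ and $i$, and set
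\[
s_l=i+lp,\qquad \bA_l=A_{s_l}[\sigma_p(s_l)],\qquad \bB_l=B[\sigma_p(s_l)].
\]
For a positive integer $b$, consider the zig-zag
\begin{align*}
&\bA_{-b}\xrightarrow{\,w\,}\bB_{-b+1}\xleftarrow{\,v\,}\bA_{-b+1}\xrightarrow{\,w\,}\cdots\xrightarrow{\,w\,}\bB_b\xleftarrow{\,v\,}\bA_b &&\text{if }p>0,\\
&\bB_{-b}\xleftarrow{\,v\,}\bA_{-b}\xrightarrow{\,w\,}\bB_{-b+1}\xleftarrow{\,v\,}\cdots\xleftarrow{\,v\,}\bA_b\xrightarrow{\,w\,}\bB_{b+1} &&\text{if }p<0.
\end{align*}
Let $\bA$ and $\bB$ be the direct sums of the modules $\bA_l$ and $\bB_l$ that occur in it, and let $\Phi\colon\bA\to\bB$ be the sum of all the arrows. By \eqref{eq:sigma}, the map $\Phi$ has degree zero, and the numbers $d(\bA_l)$ and $d(\bB_l)$ are all congruent modulo $2$. The words ``even'' and ``odd'' therefore have the same meaning in all summands.

We need the mapping cone formula of Ozsv\'ath and Szab\'o only on the level of homology. A reference that states it with these absolute gradings, and for rational homology spheres, is \cite[Section 1.1]{HL}.

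\begin{theorem}[\cite{OS08,OS11}]
\label{thm:cone}
For all sufficiently large $b$ there is an exact sequence of graded $\F[U]$-modules
\begin{align}
0\to(\coker\Phi)[-1]\to HF^-(Y_p(K),(\mft,i))\to\ker\Phi\to0&\qquad\text{if }p>0,\label{eq:pos}\\
0\to\coker\Phi\to HF^-(Y_p(K),(\mft,i))\to(\ker\Phi)[1]\to0&\qquad\text{if }p<0.\label{eq:neg}
\end{align}
\end{theorem}

From now on $b$ is large, and we use the normalized $d$-invariant
\[
\delta_p(i)=d(Y_p(K),(\mft,i))-\phi(p,i).
\]

\subsection{Positive surgery}

\begin{lemma}
\label{lem:pos}
Let $p>0$ and $s_\pm=s_\pm(p,i)$.
\begin{enumerate}
\item For all $N\gg0$ we have $\delta_p(i)\le\min\{\delta_N(s_+),\delta_N(s_-)\}$. Equality holds if $Y$ has no even torsion.
\item If $K$ is an L--space knot in $Y$, then $Y_p(K)$ has no even torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
After inverting $U$, all arrows in the zig-zag are isomorphisms, so $\Phi$ becomes surjective and its kernel projects isomorphically to each $\bA_l$. Hence $\coker\Phi$ is torsion, and \eqref{eq:pos} gives $d(Y_p(K),(\mft,i))=d(\ker\Phi)$. Moreover, every component of a non-torsion element of $\ker\Phi$ is non-torsion, so
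\[
d(\ker\Phi)\le m:=\min_l d(\bA_l).
\]
Choose a non-torsion element $x_l\in\bA_l$ of degree $m$ for each $l$. Then $v(x_l)$ and $w(x_{l-1})$ are non-torsion elements of $\bB_l$ of the same degree, so their sum is an even torsion element. If $Y$ has no even torsion, these sums vanish. Then $\sum x_l\in\ker\Phi$, and $d(\ker\Phi)=m$.

To finish (1) we compute $m$. Put $f(s)=d(A_s)+\sigma_p(s)$, so that $d(\bA_l)=f(s_l)$. By \eqref{eq:sigma} and \eqref{eq:growth},
\[
2s\le f(s+p)-f(s)\le 2(s+p).
\]
Thus $f(s+p)\ge f(s)$ when $s\ge0$, and $f(s)\ge f(s+p)$ when $s+p\le0$. It follows that $m=\min\{f(s_+),f(s_-)\}$. Finally, \eqref{eq:large} and \eqref{eq:difference} give
\[
f(s_\pm)=d(Y_N(K),(\mft,s_\pm))-\sigma_N(s_\pm)+\sigma_p(s_\pm)=\delta_N(s_\pm)+\phi(p,i).
\]

In (2), the modules $\bA$ and $\bB$ are free by Remark \ref{rem:Lspace}, and hence even. So $\ker\Phi$ is even and torsion-free, and the torsion submodule of the middle term of \eqref{eq:pos} is $(\coker\Phi)[-1]$, which is odd.
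\end{proof}

\subsection{Negative surgery}

\begin{lemma}
\label{lem:neg}
Let $p<0$.
\begin{enumerate}
\item We have $\delta_p(i)\ge d(Y,\mft)$. Equality holds if $Y_N(K)$ has no odd torsion for all $N\gg0$.
\item If $K$ is an L--space knot in $Y$, then $Y_p(K)$ has no odd torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=HF^-(Y_p(K),(\mft,i))$. After inverting $U$, the map $\Phi$ becomes injective and each $\bB_l$ maps isomorphically to its cokernel. Hence $\ker\Phi$ is torsion, and the maps $\bB_l\to M$ given by \eqref{eq:neg} send non-torsion elements to non-torsion elements. In particular they preserve parity, and by \eqref{eq:lens}
\[
d(M)\ge\max_l d(\bB_l)=d(Y,\mft)+\phi(p,i).
\]
If the large surgeries have no odd torsion, then $\bA$ is even by \eqref{eq:large}, so $(\ker\Phi)[1]$ is odd. A non-torsion element of $M$ of degree $d(M)$ is even, so it comes from an element of $\bB$ of the same degree. That element has a non-torsion component, whence $d(M)\le\max_l d(\bB_l)$. This proves (1).

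In (2), the modules $\bA$ and $\bB$ are free by Remark \ref{rem:Lspace}. The torsion module $\ker\Phi\subset\bA$ must then vanish, so $M$ is a quotient of the even module $\bB$.
\end{proof}

\section{The $d$-invariant of surgery on a link}
\label{sec:d}

\subsection{Proof of Theorem \ref{thm:main}}

Write $Y(q_1,q_2)=S^3_{q_1,q_2}(\L)$, where a coefficient $\infty$ means that no surgery is performed on that component. Put
\[
\delta_{q_1,q_2}(j_1,j_2)=d\big(Y(q_1,q_2),(j_1,j_2)\big)-\phi(q_1,j_1)-\phi(q_2,j_2),
\]
omitting $j_k$ and $\phi(q_k,j_k)$ when $q_k=\infty$. By subsection \ref{subsec:spinc}, we may apply Lemmas \ref{lem:pos} and \ref{lem:neg} to either coefficient while the other coefficient and its label stay fixed.

Choose $N_0$ so that $Y(N_1,N_2)$ is an L--space whenever $N_1,N_2\ge N_0$. All large coefficients below are at least $N_0$. For $N\ge N_0$,
\begin{equation}
\label{eq:Lknots}
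L_1\subset Y(\infty,N)\quad\text{and}\quad L_2\subset Y(N,\infty)\quad\text{are L--space knots.}
\end{equation}
By Remark \ref{rem:Lspace}, $Y(\infty,N)$ and $Y(N,\infty)$ are L--spaces. So $L_1$ and $L_2$ are also L--space knots in $S^3$, as is known from \cite{Liu}.

{\bf (a)} Let $p_1,p_2<0$. By \eqref{eq:Lknots} and Lemma \ref{lem:neg}(2), the manifolds $Y(p_1,N)$ with $N\ge N_0$ have no odd torsion. These are the large surgeries on $L_2\subset Y(p_1,\infty)$. So equality holds in Lemma \ref{lem:neg}(1) for this knot, as it does for $L_1\subset S^3$, and
\[
\delta_{p_1,p_2}(i_1,i_2)=\delta_{p_1,\infty}(i_1)=d(S^3)=0.
\]

{\bf (b)} Let $p_1,p_2>0$. Since $L_1$ and $L_2$ are L--space knots in $S^3$, Lemma \ref{lem:pos}(2) shows that $Y(p_1,\infty)$ and $Y(\infty,N_2)$ have no even torsion for any $N_2>0$. Apply Lemma \ref{lem:pos}(1) first to $L_2\subset Y(p_1,\infty)$, choosing $N_2$ large, and then to $L_1\subset Y(\infty,N_2)$, choosing $N_1$ large. Together with \eqref{eq:h}, this gives
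\[
\delta_{p_1,p_2}(i_1,i_2)=\min\delta_{p_1,N_2}\big(i_1,s^{(2)}_\pm\big)=\min\delta_{N_1,N_2}\big(s^{(1)}_\pm,s^{(2)}_\pm\big)=-2\max h\big(s^{(1)}_\pm,s^{(2)}_\pm\big).
\]

{\bf (c)} Let $p_1>0>p_2$. For $N\gg0$ we have
\begin{align*}
\delta_{p_1,\infty}(i_1)
&\le\delta_{p_1,p_2}(i_1,i_2)
&&\text{by Lemma \ref{lem:neg}(1) for }L_2\subset Y(p_1,\infty)\\
&\le\min\delta_{N,p_2}\big(s^{(1)}_\pm,i_2\big)
&&\text{by Lemma \ref{lem:pos}(1) for }L_1\subset Y(\infty,p_2)\\
&=\min\delta_{N,\infty}\big(s^{(1)}_\pm\big)
&&\text{by Lemma \ref{lem:neg}(1) for }L_2\subset Y(N,\infty)\text{, and \eqref{eq:Lknots}}\\
&=\delta_{p_1,\infty}(i_1)
&&\text{by Lemma \ref{lem:pos}(1) for }L_1\subset S^3.
\end{align*}
Therefore $\delta_{p_1,p_2}(i_1,i_2)=\delta_{p_1,\infty}(i_1)=d(S^3_{p_1}(L_1),i_1)-\phi(p_1,i_1)$, which is the required formula. \hfill\qedsymbol

\begin{proof}[Proof of Proposition \ref{prop:components}]
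The argument for (b) used only that $L_1$ and $L_2$ are L--space knots in $S^3$, together with \eqref{eq:h}, which holds for every link of linking number zero.
\end{proof}

\subsection{Example: unknotted components}

By Proposition \ref{prop:components}, every two-component link with unknotted components and linking number zero satisfies $d(S^3_{1,1}(\L))=-2h(0,0)$. This applies, for instance, to all Bing doubles. Part (a) does not extend in the same way. Indeed, $(1,1)$-surgery on the positively clasped Whitehead link is $+1$-surgery on the right-handed trefoil, which has $d=-2$. The mirror link has unknotted components, but its $(-1,-1)$-surgery has $d=2$.

\end{document}
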